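\documentclass[aps,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\mathrm{dlog}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{A Graphical Coaction for Wavefunction Coefficients of Arbitrary Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McLeod, Pokraka and Ren found a graphical coaction for conformally coupled
scalars in power-law cosmologies. We construct one for scalars with general
Hankel indices, which include massive fields in de Sitter space and minimally
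coupled massless fields in power-law cosmologies. For every graph it is a sum
over signed forests, and each term pairs a pinched graph with a cut graph. We
prove that wavefunction coefficients expand in multiple polylogarithms around
any half-integer Hankel indices and integer vertex exponents, in every
non-resonant direction, and that the graphical formula gives the coaction of
these polylogarithms to all orders, constants included. We also decompose the
physical contour in closed form and compute the monodromy in the vertex
energies.
\end{abstract}

\maketitle

\section{Introduction}

Consider scalars with polynomial interactions in a
Friedmann-Robertson-Walker (FRW) universe with $d$ spatial dimensions and scale
factor $a\propto(-\eta)^{-(1+\varepsilon)}$. After rescaling the fields by
$a^{(d-1)/2}$ and rotating to Euclidean time $t>0$, a large class of free modes
obey
\begin{equation}\label{eq:mode}
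 \partial_t^2\phi=\Big(Y^2+\frac{\nu^2-1/4}{t^2}\Big)\phi ,
\end{equation}
where $Y$ is the energy. Conformal coupling corresponds to the Hankel index
$\nu=1/2$. A field of mass $m$ in de Sitter space has $\nu^2=d^2/4-m^2/H^2$, and
a minimally coupled massless field in $d=3$ has $\nu=3/2+\varepsilon$.

Let $\G$ be a Feynman graph with vertices $v=1,\dots,n$, internal edges $e$, and
external legs $\ell$ of general mass. Conformally coupled legs enter only
through their total energy $X_v$ at each vertex. Up to couplings and leg
normalizations, the wavefunction coefficient at fixed loop momenta is
\begin{equation}\label{eq:psi}
 \psi_\G=\mathcal N\int_0^\infty\prod_v\frac{\dd t_v}{t_v}\,t_v^{-\alpha_v}e^{-X_vt_v}
 \prod_\ell\sqrt{\tfrac{2z_\ell}{\pi}}\,K_{\nu_\ell}(z_\ell)
 \prod_e\Big[-\sqrt{z_e^>z_e^<}\,K_{\nu_e}(z_e^>)\,I_{\nu_e}(z_e^<)\Big].
\end{equation}
Here $z=Yt$ at each end of a line, $z_e^>$ and $z_e^<$ are the larger and smaller
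of the two values on $e$, and $\mathcal N=\prod_v\Gamma(1+\alpha_v)$. The
exponents $\alpha_v$ are fixed by $\varepsilon$, $d$ and the valencies.

When every $\nu$ equals $1/2$, Eq.~\eqref{eq:psi} is $\prod_e(-Y_e)$ times the
integral studied by McLeod, Pokraka and Ren~\cite{MPR1,MPR2}, who wrote its
coaction as a sum over acyclic minors of $\G$ (see~\cite{FuLiu} for the two-site
case). Their formula specializes a conjectural coaction on twisted
periods~\cite{ABDGM}, and they checked in examples that it agrees with the
coaction on multiple polylogarithms (MPLs). All-order formulas for the symbol
and the physical contour have followed~\cite{MPR3,GlewVazao}, again for
conformal coupling. The extension to other scalars was left open in~\cite{MPR1}.
For those fields, first-order differential equations are
known~\cite{ChenFeng,CFT,GMX,BJLS}, as are series solutions for
trees~\cite{XianyuZang,LiuXianyu} and polylogarithmic expansions of particular
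graphs~\cite{GMX,BJLS}. We are not aware of a coaction.

This letter supplies one. It reads
\begin{equation}\label{eq:main}
 \boxed{\;\Delta\psi_\G=\sum_{\text{signed forests }\f}\Big(\prod_{c}a_c(\f)\Big)\;
 \psi_\f\otimes\Cut_\f\,\psi_\G\;}
\end{equation}
The left entry pinches the edges of a forest, and the right entry cuts all the
other edges. The product runs over the components of the forest, and $a_c$ is
linear in the $\alpha_v$ and the $\nu$'s. We prove that \eqref{eq:main} is the MPL
coaction to all orders around any half-integer $\nu$, which includes the
massless value $3/2$. The proof does not assume the conjecture of~\cite{ABDGM}.
The main text gives the construction and examples, and the appendices give the
proofs.

\section{Cut Propagators and Signed Forests}

Following~\cite{ChenFeng,BJLS}, we replace \eqref{eq:mode} by a first-order
system for a doublet $f=(f_+,f_-)$,
\begin{equation}\label{eq:first}
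 \partial_zf=\Big(-\sigma_1+\frac{\xi}{z}\sigma_3\Big)f,\qquad \xi=\tfrac12-\nu ,
\end{equation}
where $\sigma_i$ are the Pauli matrices. The component $f_+$ solves
\eqref{eq:mode}. For $\cos\pi\xi\neq0$ we use the solutions
\begin{equation}\label{eq:modes}
 b^+=\sqrt{\tfrac{\pi z}{2}}\,(I_{-\nu},-I_{1-\nu}),\qquad
 b^-=\sqrt{\tfrac{\pi z}{2}}\,(-I_{\nu},I_{\nu-1}),\qquad
 k=\sqrt{\tfrac{2z}{\pi}}\,(K_\nu,K_{\nu-1})=\frac{b^++b^-}{\cos\pi\xi}.
\end{equation}
With $e_\pm$ the unit doublets and $\rho=\pm$,
\begin{equation}\label{eq:frob}
 b^\rho=g(\rho\xi)\,z^{\rho\xi}\big(e_\rho+O(z)\big),\qquad
 g(\xi)=2^\xi\frac{\Gamma(1+\xi)}{\Gamma(1+2\xi)},\qquad g(\xi)g(-\xi)=\cos\pi\xi ,
\end{equation}
and the bracket is an entire function of $z$. The Wronskian of
\eqref{eq:first} is constant, so
\begin{equation}\label{eq:W}
 \W(z,z')=\frac{1}{\cos\pi\xi}\sum_{\rho}\rho\;b^\rho(z)\otimes b^{-\rho}(z')
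 \qquad\text{satisfies}\qquad
 \W(z,z)=\mathsf w:=e_+\otimes e_--e_-\otimes e_+ .
\end{equation}

Call each end of an internal edge, and each leg, a \emph{flag}. A flag $h$ at the
vertex $v$ carries $Y_h$, $\xi_h$ and $z_h=Y_ht_v$. Order the two flags $(h,h')$
of each edge. Set $\W_e=\W(z_h,z_{h'})$, and let $\theta_e$ be $1$ when
$z_h>z_{h'}$ and $0$ otherwise. The bracket in \eqref{eq:psi} is the $++$
component of
\begin{equation}\label{eq:G}
 \Gs_e=\theta_e\,k\otimes b^-+(1-\theta_e)\,b^-\otimes k=b^-\otimes k+\theta_e\W_e .
\end{equation}
We also need the causal propagator
$\Rs_{u>v}=\theta(t_u-t_v)\W(Yt_u,Yt_v)$ of an edge $uv$. It equals
$\theta_e\W_e$ or $(\theta_e-1)\W_e$, depending on its direction. To \emph{cut} an
edge is to replace its propagator by a product $b^\rho\otimes b^{\rho'}$, in the
spirit of the cosmological cutting rules~\cite{MelvillePajer,TWZ}. To
\emph{pinch} it is to remove the propagator and identify the two times.

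A \emph{signed forest} $\g=(S,\rho)$ consists of a set $S$ of internal edges
containing no circuit, and a sign $\rho_h$ for every \emph{open} flag, meaning
every flag that does not belong to an edge of $S$. The components of $S$,
including isolated vertices, are its \emph{clusters}. For a cluster $c$ we write
$X_c=\sum_{v\in c}X_v$ and $\alpha_c=\sum_{v\in c}\alpha_v$, and define
\begin{equation}\label{eq:a}
 a_c(\g)=-\alpha_c+\sum_{\text{open }h\text{ at }c}\rho_h\xi_h .
\end{equation}
This is the power of $t$ with which the cluster scales as $t\to0$.

\section{From Signed Forests to Periods}

All integrals below converge when
\begin{equation}\label{eq:region}
 X_v>\sum_{h\text{ at }v}Y_h,\qquad Y_h>0,\qquad
 \re\alpha_v<-\sum_{h\text{ at }v}|\re\xi_h| ,
\end{equation}
and are defined elsewhere by analytic continuation. To expand them we restrict to
a \emph{non-resonant ray}
\begin{equation}\label{eq:ray}
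 \alpha_v=\eps\,\bar\alpha_v,\qquad \xi_h=\eps\,\bar\xi_h,\qquad
 \bar\alpha_v,\bar\xi_h\in\QQ,\qquad a_c(\g)\not\equiv0\ \text{ for all }\g,c .
\end{equation}
The last condition removes finitely many hyperplanes of directions.

\subsection{Contours and periods}

Let $\Lambda=\QQ[e^{\pm i\pi\alpha_v},e^{\pm i\pi\xi_h},1/\cos\pi\xi_h]$. In the
time representation, the role of an integration contour is played by a choice of
propagators. We define a \emph{contour} to be a formal sum over forests
\begin{equation}\label{eq:contour}
 \gamma=\sum_S\Big(\bigotimes_{e\in S}\theta_e\W_e\Big)\otimes\beta_S ,
\end{equation}
where $\beta_S$ is a $\Lambda$-linear combination of the products
$b^\rho=\bigotimes_{\text{open }h}b^{\rho_h}(z_h)$. On a ray,
$\Lambda$ maps into $\QQ[[i\pi\eps]]$, and we allow coefficients in this larger
ring.

For a forest $T$, let $\partial_T\gamma$ be obtained by keeping the terms with
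$S\supseteq T$ and deleting the factors $\theta_e\W_e$ with $e\in T$. The
\emph{period} of $\gamma$ on the signed forest $\h=(T,\tau)$ is
\begin{equation}\label{eq:period}
 P_{\gamma\h}=\mathcal N\int_0^\infty\prod_{c}\frac{\dd t_c}{t_c}\,
 t_c^{-\alpha_c}e^{-X_ct_c}\;(\partial_T\gamma)_\tau .
\end{equation}
There is one time for each cluster of $T$, and $\tau_h$ selects the component of
the doublet on the flag $h$.

A first basis of contours is obtained by rooting each tree of $S$ at its
lowest-numbered vertex:
\begin{equation}\label{eq:rooted}
 \gamma^\downarrow_\g=\bigotimes_{e\in S}\Rs_{\text{parent}>\text{child}}\otimes b^\rho .
\end{equation}
It is a basis because it is triangular with respect to \eqref{eq:contour}. We
denote its square period matrix by $P^\downarrow$.

\subsection{A basis of cuts}

The coaction is simplest in a second basis, in which the root is averaged over:
\begin{equation}\label{eq:cut}
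 \gamma_\g=\bigotimes_{c}\Big(\sum_{r\in c}\frac{a_r}{a_c(\g)}
 \bigotimes_{e\in c}\Rs_{\text{far}>\text{near}}\Big)\otimes b^\rho .
\end{equation}
Here $e$ runs over the edges of $S$ in $c$, and ``far'' and ``near'' refer to the
distance from $r$ in the tree. The weight
$a_r=-\alpha_r+\sum_{h\text{ at }r}\rho_h\xi_h$ is evaluated term by term, after
each $\W$ is expanded as in \eqref{eq:W}. The two signs on an edge of $S$ are then
opposite, so the weights sum to $a_c$. On a ray the ratios $a_r/a_c$ are rational
numbers.

We write $P_{\g\h}$ for the periods of $\gamma_\g$. They factorize over the trees
of $S$ and vanish unless $T\subseteq S$. Appendix~\ref{app:cuts} shows that
\eqref{eq:cut} is a contour, and that its leading periods are diagonal:
\begin{equation}\label{eq:C}
 P_{\g\h}=C_{\g\h}+O(\eps^{|T|-n+1}),\qquad
 C_{\g\h}=\delta_{\g\h}\prod_c\frac1{a_c(\g)} .
\end{equation}
The matrix $C$ takes the place of the intersection matrix of~\cite{MPR1}. With
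$\h_0$ the empty forest with all signs $+$, we define
$\Cut_\g\psi_\G=P_{\g\h_0}$.

\subsection{The physical contour}

For $\h=(T,\tau)$, let $\psi_\h$ be the integral \eqref{eq:period} with
$\partial_T\gamma$ replaced by
$\bigotimes_{e\notin T}\Gs_e\otimes\bigotimes_\ell k$. This is the Feynman integral
of the pinched graph, and $\psi_{\h_0}=\psi_\G$.

If both ends of $e\notin T$ lie in one cluster, $\theta_e$ needs a convention.
Number the edges once and for all. Traverse the circuit that $e$ forms with $T$
in the direction of $e$. Set $\theta_e=1$ if the lowest-numbered edge of the
circuit is traversed forwards, and $\theta_e=0$ otherwise.

Each edge $e\notin S$ then has a \emph{lower} flag. If $e$ joins two clusters of
$S$, this is the flag on the cluster with the smaller lowest vertex. Otherwise it
is $h'$ when $\theta_e=1$ and $h$ when $\theta_e=0$. Appendix~\ref{app:phys} proves
that, for every $\h$,
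\begin{equation}\label{eq:phys}
 \psi_\h=\sum_{\substack{\g=(S,\rho)\\ \rho=-\text{ on lower flags}}}
 \frac{P^\downarrow_{\g\h}}{\prod_{e\notin S}\cos\pi\xi_e\prod_\ell\cos\pi\xi_\ell}.
\end{equation}
So the $\psi_\h$ are the periods of a single contour. Equation \eqref{eq:phys} is
related to the cosmological tree theorem~\cite{Tree}, and for trees to the sum
over cuts of~\cite{LiuXianyu}. Other late-time boundary conditions add a multiple
of $k\otimes k$ to $\Gs_e$, which changes only the contour.

\subsection{Derivatives and discontinuities}

Fix a contour and collect its periods on $T$ into a tensor $P_T$. On the open
flags of a cluster, define $\Omega_c=X_c+\sum_hY_h\sigma_1^h$ and
$\hat a_c=-\alpha_c+\sum_h\xi_h\sigma_3^h$. Then
\begin{equation}\label{eq:DE}
 \dd P_T=\sum_{\text{open }h}\xi_h\sigma_3^h\,\dlog Y_h\,P_T
 -\sum_c\dlog\Omega_c\Big(\hat a_cP_T+\sum_{e}\mathsf w_e\otimes P_{T\cup e}\Big).
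\end{equation}
The last sum is over edges joining $c$ to another cluster, with the first slot of
$\mathsf w_e$ on $c$. This is the massive kinematic flow
of~\cite{ChenFeng,BJLS}, written in our basis. The $\sigma_1^h$ commute, so
$\dlog\Omega_c$ is a sum of constant projectors times $\dlog\omega$, with
\emph{letters} $\omega=X_c+\sum_h\pm Y_h$. Viewing the periods of a contour as a row
vector, we abbreviate \eqref{eq:DE} to $\dd P=P\As$.

Discontinuities act on the other index. Appendix~\ref{app:mono} proves that, at
fixed $Y$, continuation around any loop in the space of complex $X_v$ on which no
letter vanishes gives
\begin{equation}\label{eq:mono}
 P^\downarrow\longmapsto M P^\downarrow,\qquad\text{with all entries of $M$ in }\Lambda .
\end{equation}
In particular, every sequential discontinuity of $\psi_\G$ in the $X_v$ is a
combination of its cuts. No Gamma functions appear in $M$, and the proof of the
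coaction rests on this fact.

\subsection{The polylogarithmic expansion}

Take the $\dd X_v$ component of $\As$ and discard the letters that contain
$X_1,\dots,X_{v-1}$. In the variable $x=1/X_v$ the result has the form
$\sum_jA_j\,\dlog(x-x_j)$. Its solution is the generating series of MPLs
\begin{equation}\label{eq:Z}
 Z_v=\sum_{m\ge0}\sum_{j_1,\dots,j_m}G(x_{j_1},\dots,x_{j_m};1/X_v)\,A_{j_m}\cdots A_{j_1}.
\end{equation}
Appendix~\ref{app:DE} shows that, on a non-resonant ray,
\begin{equation}\label{eq:solution}
 P^\downarrow=D\,L\,Z_n\cdots Z_1 .
\end{equation}
The matrix $D$ is diagonal, with entries
$D_\g=\mathcal N\prod_c\Gamma(1+a_c)\prod_{\text{open }h}g(\rho_h\xi_h)Y_h^{\rho_h\xi_h}$.
Euler's constant cancels by \eqref{eq:a}, leaving
\begin{equation}\label{eq:D}
 \log D_\g=\sum_{\text{open }h}\rho_h\xi_h\log2Y_h+\sum_{j\ge2}\frac{(-1)^j\zeta_j}{j}
 \Big[\sum_v\alpha_v^j+\sum_ca_c^j+(1-2^j)\sum_{\text{open }h}(\rho_h\xi_h)^j\Big].
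\end{equation}
The entry $L_{\g\h}$ vanishes unless $T\subseteq S$, the signs $\tau$ and $\rho$
agree on the open flags of $S$, and $\tau$ is opposite on the two flags of each
edge of $S\setminus T$. In that case
\begin{equation}\label{eq:L}
 L_{\g\h}=\prod_{e\in S\setminus T}\tau_{\text{parent flag of }e}\;
 \prod_{c\text{ cluster of }T}\frac1{a_{\downarrow c}} ,
\end{equation}
where $a_{\downarrow c}$ sums $a_{c'}(\h)$ over $c$ and its descendants in the
rooted forest $S/T$. The matrix $L$ is triangular and invertible. Equations
\eqref{eq:phys} and \eqref{eq:solution} give the expansion of every $\psi_\G$
explicitly.

\section{The Graphical Coaction}

Let $\Delta$ be the coaction on MPLs~\cite{Goncharov,BrownMZV,Duhr}. Its right
entry is taken modulo $i\pi$, and $\Delta(i\pi)=i\pi\otimes1$. It acts on an
expansion coefficient by coefficient, with MPLs, zeta values and $i\pi$ understood
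as the formal periods of Appendix~\ref{app:proof}.

\medskip\noindent\textbf{Theorem.} \emph{Let $\G$ be any graph, $\gamma$ any
contour and $\h=(T,\tau)$ any signed forest. Fix $Y_h>0$, and any $X_v$ at which no
letter vanishes, on any branch. On a non-resonant ray, the coefficient of $\eps^j$
in $\eps^{n-|T|}P_{\gamma\h}$ is a combination of MPLs of weight $j$, and to all
orders in $\eps$}
\begin{equation}\label{eq:master}
 \Delta P_{\gamma\h}=\sum_\f C_{\f\f}^{-1}\,P_{\gamma\f}\otimes P_{\f\h}.
\end{equation}
\emph{In particular, \eqref{eq:main} holds.}

\medskip
Both entries of \eqref{eq:master} are hypergeometric functions that exist at
generic finite masses, real or imaginary $\nu$ alike. There we use
\eqref{eq:master} as the definition of $\Delta$ on the pairs $(\gamma,\h)$, as is
done in~\cite{MPR1,ABDGM}. By \eqref{eq:DE} and \eqref{eq:mono}, derivatives then
act on the right entry and discontinuities on the left, without any expansion.

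\subsection{Massless fields and other half-integer indices}

The same formula holds when the exponents in \eqref{eq:psi} are those of a
non-resonant ray shifted by arbitrary integers. This covers expansions around
$\nu=3/2$, vertices of any valency, and expansions around radiation- and
matter-dominated universes. We keep $\mathcal N$, the contours, the $\psi_\f$ and
the $a_c$ at their unshifted values.

The sequences $K_{\nu+m}$ and $(-1)^mI_{\nu+m}$ obey the same recurrence,
$F_{m+1}=F_{m-1}+2(\nu+m)F_m/z$. By \eqref{eq:modes}, the shifted integrand is
therefore $\sum_\tau p_\tau(t)\,(\bigotimes_e\Gs_e\otimes\bigotimes_\ell k)_\tau$ for
some Laurent polynomials $p_\tau$ in the times. We define $\Cut_\f\psi_\G$ by
integrating $\sum_\tau p_\tau(t)(\gamma_\f)_\tau$ instead.

Let $P[\mu]$ denote the periods of a contour with $\prod_vt_v^{\mu_v}$ inserted.
Raising $\mu_v$ by one is the action of $-\partial_{X_v}$. By \eqref{eq:DE}, this
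multiplies $P[\mu]$ by a rational matrix that does not depend on the contour. The
matrix is block triangular, with diagonal blocks
$\Omega_c^{-1}(\hat a_c+\sum_{u\in c}\mu_u)$ for $c\ni v$, so it is invertible on the
ray. Hence $\mu_v$ can also be lowered. It follows that
$\psi_\G=\sum_\h\psi_\h R_\h$ and $\Cut_\f\psi_\G=\sum_\h P_{\f\h}R_\h$, with the same
rational functions $R_\h$ of the energies and $\eps$. Multiplying
\eqref{eq:master} by $R_\h$ and summing over $\h$ proves \eqref{eq:main} for the
shifted integral.

\subsection{A contact graph}

Take one vertex with one massive leg, and set $a_\pm=-\alpha\pm\xi$ and
$x=(X-Y)/(X+Y)$. The standard Laplace transform of $K_\nu$ gives
\begin{equation}
 a_\pm\psi_\pm=\frac{\Gamma(1+\alpha)\Gamma(1+a_+)\Gamma(1+a_-)}{\Gamma(1-\alpha)}\,
 \frac{(2Y)^{\pm\xi}}{(X+Y)^{a_\pm}}\;{}_2F_1(a_\pm,\pm\xi;1-\alpha;x).
\end{equation}
With $B_\pm=\pm\xi\log2Y-a_\pm\log(X+Y)$, the expansions begin
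\begin{align}
 a_\pm\psi_\pm&=1+B_\pm+\big[\tfrac12B_\pm^2\pm a_\pm\xi\,\mathrm{Li}_2(x)
 +(\alpha^2+\xi^2)\zeta_2\big]+\dots,\\
 a_+P_{++}&=1+B_+-\tfrac12a_+\log x+\dots,\qquad P_{-+}=\tfrac12\log x+\dots\,.
\end{align}
The theorem says that $\Delta\psi_+=a_+\psi_+\otimes P_{++}+a_-\psi_-\otimes P_{-+}$.
For $a_+\psi_+$, the component of weight $(1,1)$ is then
\begin{equation}
 B_+\otimes B_++\tfrac12a_+(B_--B_+)\otimes\log x
 =B_+\otimes B_+-a_+\xi\log(1-x)\otimes\log x .
\end{equation}
This agrees with $\Delta_{1,1}\mathrm{Li}_2(x)=-\log(1-x)\otimes\log x$.

\subsection{The two-site chain}

A single massive exchange has five signed forests. Put
$a_v^\rho=-\alpha_v+\rho\xi$ and $a=-\alpha_1-\alpha_2$, and let $P^{(v)}$ be the
contact periods of the vertex $v$. Then
\begin{equation}\label{eq:two}
 \Delta\psi_\G=\sum_{\rho,\rho'}a_1^\rho a_2^{\rho'}\,\psi_{\rho\rho'}\otimes
 P^{(1)}_{\rho+}P^{(2)}_{\rho'+}
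 +\frac{\mathcal N\,\Gamma(1+a)}{(X_1+X_2)^{a}}\otimes\Cut_e\psi_\G .
\end{equation}
The contour of the last cut is
\begin{equation}
 \gamma_e=\frac1{\cos\pi\xi}\sum_\rho\rho\Big[\theta(t_1-t_2)-\frac{a_1^\rho}{a}\Big]
 b^\rho(z_1)\otimes b^{-\rho}(z_2).
\end{equation}
Its period begins $\Cut_e\psi_\G=(l_1+l_2)/a+\dots$, with
$l_v=\frac12\log\frac{X_v+Y}{X_v-Y}$. At $\xi=0$ and order $\eps^0$, the component
of \eqref{eq:two} of weight $(1,1)$ is
$\log\frac{X_2+Y}{X_1+X_2}\otimes l_1+\log\frac{X_1+Y}{X_1+X_2}\otimes l_2$, which is
the familiar de Sitter symbol in our normalization.

\subsection{A one-loop example}

Join two vertices by edges $e_1$ and $e_2$ of different masses, both ordered from
vertex $1$ to vertex $2$. The empty forest contributes $16$ terms to
\eqref{eq:main}, in which both edges are cut. The forest $\{e_1\}$ contributes four
terms, with coefficients $-\alpha_1-\alpha_2+(\rho+\rho')\xi_2$. Their left entries
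are one-vertex integrals with $b^-\otimes k$ on $e_2$. The forest $\{e_2\}$
contributes four similar terms, with $k\otimes b^-$ on $e_1$. This asymmetry is our
convention for $\theta_e$, and reflects the identity
\begin{equation}
 \Gs_1\otimes\Gs_2\big|_{t_1>t_2}-\Gs_1\otimes\Gs_2\big|_{t_1<t_2}
 =\W_1\otimes(b^-\otimes k)+(k\otimes b^-)\otimes\W_2 .
\end{equation}

\subsection{The conformal limit}

At $\xi=0$ the $a_c$ do not depend on the signs. The sums over signs in
\eqref{eq:main} can then be done in the basis $u=(1,1)$, $\bar u=(-1,1)$, in which
\begin{equation}
 2\Gs_e=e^{-z-z'}u\otimes u+\theta_e\,e^{z'-z}u\otimes\bar u
 +(1-\theta_e)\,e^{z-z'}\bar u\otimes u .
\end{equation}
The fourth state is absent, and the other three are the broken edge and the two
oriented edges of~\cite{MPR1}. A directed circuit through several clusters gives
zero. An oriented edge inside a cluster gives $0$ or $1$, and in the second case
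counts as pinched. The surviving left entries are thus labelled by acyclic minors.
The theorem therefore includes an all-order coaction for the wavefunction
coefficients of~\cite{MPR1}, although we have not matched our cuts one by one with
their residue contours.

\section{Conclusion}

The graphical coaction does not depend on conformal coupling. For general Hankel
indices, signed forests replace acyclic minors, and the coefficient of each term is
the product of the scaling exponents of its clusters. We have proved that the
resulting formula is the MPL coaction for every graph, to all orders around any
half-integer indices.

The result has limits. On resonant rays individual terms of \eqref{eq:main} can
diverge, and we make no claim there. Such rays occur physically, for instance when
all small parameters are tied to $\varepsilon$, and the exponents must then be
deformed. We do not treat expansions around integer $\nu$. At loop level the loop
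momenta are held fixed, as in~\cite{MPR1}, and our basis need not be minimal.

\appendix

\section{The differential equation and its solution}\label{app:DE}

Let $I_T$ be the tensor-valued integrand of \eqref{eq:period}. Equations
\eqref{eq:first} and \eqref{eq:W} give
\begin{align}
 t_c\partial_{t_c}I_T&=(\hat a_c-t_c\Omega_c)I_T
 +\sum_e\delta\big(\log(t_c/t_{c'})\big)\,\mathsf w_e\otimes I_{T\cup e},\\
 \dd I_T&=\Big(-\sum_ct_c\,\dd\Omega_c+\sum_h\xi_h\sigma_3^h\,\dlog Y_h\Big)I_T ,
\end{align}
where $e$ joins $c$ to $c'$ and $\dd$ acts on the energies. Each term of a contour
has its step functions on a forest, so no two of their walls coincide. In the
region \eqref{eq:region} the first line integrates to zero. This expresses the
integral of $t_cI_T$ through $P_T$ and $P_{T\cup e}$, and substituting in the second
line gives \eqref{eq:DE}.

Next consider $P^\downarrow_{\g\h}$, which factorizes over the trees of $S$. On a
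tree with root $r$, every time is at most $t_r$. Keep $e^{-X_rt_r}$, and expand the
other exponentials and all mode functions in powers of the times. Integrating from
the leaves to the root, as in~\cite{XianyuZang}, each monomial gives
\begin{equation}\label{eq:hook}
 \int\prod_c\frac{\dd t_c}{t_c}\,t_c^{s_c}\,e^{-X_rt_r}
 \prod\theta(t_{\rm parent}-t_{\rm child})
 =\frac{\Gamma(1+s)}{X_r^{s}}\prod_c\frac1{s_{\downarrow c}},\qquad s=\sum_cs_c .
\end{equation}
Each $s_{\downarrow c}$ is a quantity of the form \eqref{eq:a} plus a non-negative
integer. The entire function in \eqref{eq:frob} is bounded by a power of $1+|z|$
times $e^{|z|}$. The series therefore converges once $X_r$ exceeds the sum of the
other vertex and flag energies on the tree, locally uniformly in the exponents away
from its poles. This provides the meromorphic continuation in the exponents, which
\eqref{eq:DE} carries to other energies. It also shows that
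$\eps^{n-|T|}P^\downarrow_{\g\h}$ is regular at $\eps=0$ on a non-resonant ray.

By \eqref{eq:frob} and \eqref{eq:W}, the lowest term of $\W$ is
$\sum_\tau\tau\,(z/z')^{\tau\xi}e_\tau\otimes e_{-\tau}$. The lowest monomials in
\eqref{eq:hook} thus give
\begin{equation}\label{eq:asym}
 P^\downarrow_{\g\h}=D_\g\prod_{c\text{ cluster of }S}X_{\mathrm{root}(c)}^{-a_c(\g)}\;
 \big(L_{\g\h}+\dots\big).
\end{equation}
The dots are a power series, without constant term, in the ratios $X_u/X_r$ with
$u>r$ and $Y_h/X_r$.

Now set $P^{0}=P^\downarrow$ and $P^{v}=P^{v-1}Z_v^{-1}$. At each order in $\eps$,
take regularized limits $X_v\to\infty$ by dropping positive powers of $1/X_v$ and of
$\log X_v$. Suppose that $P^{v-1}$ is independent of $X_1,\dots,X_{v-1}$, and obeys
\eqref{eq:DE} in the remaining $X$'s with the letters containing those variables
discarded. Then $P^v$ is independent of $X_v$. Since $Z_v$ has regularized limit
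$1$, $P^v$ is the regularized limit of $P^{v-1}$. Taking the limit of the
differential equation discards the letters containing $X_v$, which completes the
induction. By \eqref{eq:asym} the last limit is $P^n=DL$, proving
\eqref{eq:solution}.

\section{The leading periods of the cuts}\label{app:cuts}

For a tree, let $\Xi=\sum_ra_r\bigotimes_e\Rs_{\text{far}>\text{near}}$, viewed as a
polynomial in the $\theta_e$. Differentiating with respect to $\theta_e$ replaces the
propagator on $e=uv$ by $\W_e$, for every root. The roots $u$ and $v$ orient all
other edges alike. Moreover, $a_u+a_v$ does not depend on the signs on $e$, and
neither does any other $a_r$. Hence the derivative is $\W_e$ times the corresponding
$\Xi$ for the tree with $e$ contracted. By iteration, the coefficient of any product
of $\theta_e$'s contains the matching $\W_e$'s. So $\gamma_\g$ is a contour, and
$\partial_T\gamma_\g$ is the cut \eqref{eq:cut} of $S/T$. Since
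$\partial_S\gamma_\g=b^\rho$, the cuts form a basis on a ray.

By \eqref{eq:solution}, the leading term of $P^\downarrow$ is $L$. It can be computed
by the following rule: replace $b^\rho$ by $t^{\rho\xi}e_\rho$, set $\mathcal N$,
$\cos\pi\xi$ and the exponentials to $1$, and integrate over $0<t_c<1$. The rule is
linear, so it also applies to the cuts. For $T=S$ it gives
$\delta_{\rho\tau}\prod_c1/a_c$.

For $T\subsetneq S$, it suffices to show that the rule annihilates $\Xi$ on any tree
with at least one edge. Fixing the components $\tau$ fixes all signs, so the $a_r$
are numbers, and each edge contributes the sign on its far flag. In the term with
root $r$, the time $t_r$ runs from $0$ to the smallest time $t_u$ among the
neighbours of $r$, and
\begin{equation}
 a_r\int_0^{t_u}\frac{\dd t_r}{t_r}\,t_r^{a_r}=t_u^{a_r}.
\end{equation}
This term is therefore a sum over neighbours $u$. The summand is the integral for the
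tree with $ru$ contracted and rooted at the merged vertex, times the sign on the flag
of $ru$ at $u$. The same integral arises from the root $u$, with the sign on the flag
at $r$. The two signs are opposite, so all terms cancel in pairs. This proves
\eqref{eq:C}.

\section{Decomposition of the physical contour}\label{app:phys}

We use the relations among step functions of Varchenko and
Gelfand~\cite{VG}. Replace $\theta_e$ by $\theta(y_e)$, where
$y_e=\log(z_h/z_{h'})+\delta^{\,j}$, $j$ is the number of the edge, and $\delta>0$ is
small. Around a circuit, the signed sum $\sum\pm y_e$ is a non-zero constant, whose
sign is that of the lowest-numbered edge. This has two consequences.

First, the walls $y_e=0$ of a forest $T$ meet transversally, and no other wall
contains their intersection. On that intersection, an edge with both ends in one
cluster has exactly the value of $\theta_e$ prescribed in the text.

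Second, traverse a circuit in the direction that makes the signed sum negative. Its
terms cannot all be positive, so
$\prod_{\rm forward}\theta_e\prod_{\rm backward}(1-\theta_e)=0$. This writes the
product of the $\theta_e$ around a circuit as an integer combination of products over
proper subsets.

Expand $\bigotimes_e\Gs_e\otimes\bigotimes_\ell k$ using \eqref{eq:G}, and apply this
relation until only forests remain. Step functions are only ever removed, so each
surviving $\theta_e$ is still accompanied by $\W_e$. The result is a contour
$\gamma_{\rm phys}$. Take the jump of this identity across the walls of $T$, and let
$\delta\to0$. We obtain
$\partial_T\gamma_{\rm phys}=\bigotimes_{e\notin T}\Gs_e\otimes\bigotimes_\ell k$ almost
everywhere. The periods of $\gamma_{\rm phys}$ are therefore the $\psi_\h$.

To find its coefficients, evaluate the step functions in $\partial_T\gamma$ on the
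ordering in which the times of the clusters increase with their lowest vertices. For
$\gamma^\downarrow_{(S,\rho)}$ this gives $b^\rho$ if $T=S$, and zero if
$T\not\subseteq S$. It also gives zero if $T\subsetneq S$, because some root cluster
then has a child, which lies at a larger time. These evaluations thus extract the
coefficients in the basis \eqref{eq:rooted}. For $\gamma_{\rm phys}$ they put $b^-$ on
each lower flag and $k$ on every other open flag. Expanding $k$ by \eqref{eq:modes}
gives \eqref{eq:phys}.

\section{The monodromy}\label{app:mono}

We adapt the classical relation between Stokes data and the monodromy of a Laplace
transform~\cite{BJL}. We work in the region \eqref{eq:region}. The coefficients
produced below are fixed elements of $\Lambda$, so the result extends analytically in
the exponents.

\emph{A recursion.} First vary a single $X_v$. A basis contour factorizes over its
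trees, and only one of them depends on $X_v$. We may therefore assume that $\G$ is a
tree, treating all other flags as legs, and root it at $v$. Write the row of periods
of $\gamma$ as
\begin{equation}\label{eq:laplace}
 P_\gamma=\mathcal N\int_0^\infty\frac{\dd t}{t}\,e^{-X_vt}\,\Psi_\gamma(t),
\end{equation}
where $t$ is the time of the cluster containing $v$. Let $\mathcal F_v$ be the
$\Lambda$-module of all the $\Psi_\gamma$. Define $\mathcal F_u$ in the same way for
the subtree below $u$, omitting the flag that points to its parent.

Use the basis of contours built from $\Rs_{\text{parent}>\text{child}}$. Then
$\mathcal F_v$ is spanned by tensor products of $t^{-\alpha_v}$, one $b^\rho(Y_ht)$
for each leg at $v$, and for each child $u$ one of the vectors
\begin{equation}\label{eq:J}
 J^{\rho\rho'}_\Phi=\Big(b^\rho(Yt)\otimes\!\int_0^\infty\frac{\dd s}{s}\,
 b^{\rho'}(Ys)\otimes\Phi(s),\;0\Big),\qquad
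 J_\Phi=\Big(\int_0^t\frac{\dd s}{s}\,\W(Yt,Ys)\otimes\Phi(s),\;\Phi(t)\Big).
\end{equation}
Here $Y$ is the energy of the edge $vu$ and $\Phi\in e^{-X_ut}\mathcal F_u$. The two
entries hold the components in which $vu$ is unpinched and pinched. All these
functions are holomorphic on the universal cover of $\CC^*$, and elements of
$\mathcal F_v$ vanish like a positive power at $t=0$.

Let $\Sigma$ be the sector $-3\pi/2\le\arg t\le\pi/2$. Say that $\Psi$ has
\emph{type} $\lambda\in\mathbb R$ if
$|\Psi(t)|\le\text{const}\,|t|^Ne^{-\lambda\re t}$ for some $N$ and all $t\in\Sigma$
with $|t|\ge1$. Types add under tensor products. We claim:
\begin{itemize}
\item[(i)] $\mathcal F_v$ is stable under $t\to e^{\pm2\pi i}t$;
\item[(ii)] $\mathcal F_v$ is spanned over $\Lambda$ by elements with types
$\lambda\ge-\sum_{h\text{ at }v}Y_h$.
\end{itemize}
Both follow by induction on the height of the tree.

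For (i), the rotation multiplies $t^{-\alpha_v}$ and $b^\rho$ by elements of
$\Lambda$. It leaves $\W$ unchanged when applied to both arguments, so it maps
$J_\Phi$ to $J_{\Phi'}$, where $\Phi'$ is the rotation of $\Phi$.

For (ii), the large-argument asymptotics and the continuation formula for
$K_\nu$~\cite{DLMF} give $|k(z)|\le\text{const}\,e^{-\re z}$ for $|\arg z|\le3\pi/2$
and $|z|$ bounded below. Hence $k(Yt)$ has type $Y$. The solution
\begin{equation}
 \tilde k(z)=\sigma_3k(e^{i\pi}z)=\frac{e^{i\pi\xi}b^+-e^{-i\pi\xi}b^-}{\cos\pi\xi}
\end{equation}
gives $\tilde k(Yt)$ of type $-Y$. The change of basis from $(b^+,b^-)$ to
$(k,\tilde k)$ has determinant $-2/\cos\pi\xi$, a unit of $\Lambda$, and
$\W=\frac12(\tilde k\otimes k-k\otimes\tilde k)$. This deals with the legs and with
$J^{\rho\rho'}_\Phi$.

In $J_\Phi$, induction and \eqref{eq:region} allow us to take $\Phi$ of type
$\lambda>Y$. Write $\int_0^t=\int_0^\infty-\int_t^\infty$. The first integral is a
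$\Lambda$-combination of the $J^{\rho\rho'}_\Phi$. In the second, the integrands
$k\otimes\Phi$ and $\tilde k\otimes\Phi$ have positive types $\lambda\pm Y$. If
$\re t\ge0$, integrate horizontally to $+\infty$. Otherwise move one unit to the left,
then vertically to $\mathrm{Im}\,s=-1$, then horizontally to $+\infty$. These paths
stay in $\Sigma$ with $|s|\ge1$ and $\re s\ge\re t-1$, and their non-horizontal part
has length $O(|t|)$. The integrals therefore keep the types $\lambda\pm Y$. After
multiplication by $\tilde k$ and $k$ respectively, both have type $\lambda$, as does
the pinched entry $\Phi$. This proves (ii).

\emph{Loops in one variable.} All singular points in the $X_v$-plane are real. Its
fundamental group is generated by loops that leave large positive $X_v$ through the
upper half-plane, cross the real axis at a generic point $X_*$, and return through the
lower half-plane. Let $\Psi$ have type $\lambda$. Rotating the ray of integration in
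\eqref{eq:laplace} through $\Sigma$ continues the integral to
$-\pi<\arg(X_v+\lambda)<2\pi$.

If $X_*+\lambda>0$, the loop acts trivially. If $X_*+\lambda<0$, the integral on the
return path runs along $\arg t=-3\pi/2$. This is the integral of $\Psi(e^{-2\pi i}t)$
along $\arg t=\pi/2$. By (i) and (ii), the latter is the continuation of
\eqref{eq:laplace} to the lower half-plane for an element of $\mathcal F_v$. The loop
therefore acts as
\begin{equation}
 \Psi(t)\longmapsto
 \begin{cases}\Psi(t),&X_*+\lambda>0,\\ \Psi(e^{-2\pi i}t),&X_*+\lambda<0,\end{cases}
\end{equation}
and its matrix $M$ has entries in $\Lambda$. The inverse loop is the complex conjugate
one, and $P^\downarrow$ is real for real exponents. So $M^{-1}$ follows from $M$ by
$i\to-i$, and also has entries in $\Lambda$.

\emph{All loops.} Let $U\subset\CC^n$ be the complement of the hyperplanes $\omega=0$,
with a generic base point in \eqref{eq:region}. Forgetting $X_v$ is a fibration over a
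Zariski open set, and the fundamental group of its total space surjects onto
$\pi_1(U)$. The loops in the $X_v$-line therefore form a normal subgroup $N_v$ of
$\pi_1(U)$. This subgroup contains a meridian of each hyperplane that involves $X_v$.
Meridians generate $\pi_1(U)$ as a normal subgroup, so $N_1\cdots N_n=\pi_1(U)$. This
proves \eqref{eq:mono}.

\section{Proof of the theorem}\label{app:proof}

The last step is a rigidity argument of the kind used by Hain and
Zucker~\cite{HainZucker}. Related coaction results for other integrals are
in~\cite{BrownDupont,BMRS}.

\emph{Standard facts.} A mixed Hodge-Tate structure can be described as a
finite-dimensional graded $\QQ$-vector space $H=\bigoplus_jH_j$ together with a
$\QQ$-subspace $H_B\subset H\otimes\CC$. The subspace must have a basis of vectors
$(2\pi i)^j(u+\text{terms of higher degree})$, where $u\in H_j$ runs over a homogeneous
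basis of $H$. Morphisms are graded linear maps that send $H_B$ into $H'_B$. The matrix
coefficients of these structures form a ring $\mathcal P$ of formal periods, with a
coaction $\Delta:\mathcal P\to\mathcal P\otimes\mathcal A$. We use the following
facts~\cite{Goncharov,BrownMZV,BrownNotes,DG}.
\begin{itemize}
\item[(H1)] Each $\beta\in H_B$ has a lift $\beta^\mot\in H\otimes\mathcal P$ with
numerical value $\beta$. Lifting is linear, and commutes with morphisms and tensor
products.
\item[(H2)] There is a unipotent matrix $\mathsf U_H$ with entries in $\mathcal A$,
compatible with morphisms and tensor products, such that
$\Delta\beta^\mot=\beta^\mot\otimes\mathsf U_H$ for row vectors. If $H$ has no negative
degrees, then $\beta^\mot$ reduces modulo $i\pi$ to $\beta_0\mathsf U_H$, where
$\beta_0$ is the component of degree zero.
\item[(H3)] Fix two points of a punctured line, possibly tangential. Let $\Pi$ be the
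space of words in the punctures, graded by length and truncated. The generating series
$Z_p$ of iterated integrals along the paths $p$ between these points span a structure
$\Pi_B$. The coefficients of $Z_p^\mot$ are the formal MPLs, and $\Delta$ acts on them
by Goncharov's formula.
\item[(H4)] Let $\varpi$ be $\zeta_j$, or a logarithm with $j=1$. Then $\varpi^\mot$ is
the period of the two-dimensional structure $E$ for which $E_B$ is spanned by
$u_0+\varpi u_j$ and $(2\pi i)^ju_j$.
\end{itemize}
For rational energies all these structures come from mixed Tate motives over $\QQ$,
whose periods inject into $\mathcal P$~\cite{DG,BrownNotes}. The identities below then
hold for motivic periods as well.

\emph{The canonical lift.} Let $Q(\eps)$ be a square matrix of complex power series,
with $Q(0)$ rational and invertible. Work modulo an arbitrary power of $\eps$. Let
$H(Q)$ be the space of row vectors with entries in $\QQ[\eps]$, graded by degree. Let
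$H(Q)_B$ be the $\QQ[2\pi i\eps]$-span of the rows of $Q$. By (H1), $Q$ has a canonical
lift $Q^\mot$. Multiplication by $\eps$ is a morphism $\QQ(1)\otimes H(Q)\to H(Q)$, and
$\mathsf U$ is trivial on $\QQ(1)$. Hence lifting is linear over $\QQ[2\pi i\eps]$, and
$\mathsf U_{H(Q)}$ is right multiplication by a matrix of power series
$\mathsf U(\eps)$.

Let $Q$ be $P^\downarrow$ with the column $(T,\tau)$ multiplied by $\eps^{n-|T|}$. This
rescaling turns $L=Q(0)$ into a rational matrix, and turns each residue of $\As$ into
$\eps$ times a rational matrix. So \eqref{eq:D} and \eqref{eq:solution} prove the
statement about weights. The rescaled periods $Q_\gamma$ of any contour lie in
$H(Q)_B$, and (H2) gives $\Delta Q_\gamma^\mot=Q_\gamma^\mot\otimes\mathsf U(\eps)$. Now
apply the second part of (H2) to the cuts and use \eqref{eq:C}. This yields
\begin{equation}
 \eps^{n-|T|}P^\mot_{\f\h}\equiv\eps^{n-|S|}\,C_{\f\f}\,\mathsf U_{\f\h}(\eps)
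 \pmod{i\pi},
\end{equation}
where $S$ and $T$ are the forests of $\f$ and $\h$. Solving for $\mathsf U$ proves
\eqref{eq:master} for the canonical lift.

It remains to show that the canonical lift is the explicit expression
\eqref{eq:solution}, with every constant and every MPL replaced by its formal version.

\emph{The constants.} By \eqref{eq:D}, each $D_\g$ is a product of series
$\exp(q\varpi\eps^j)$ with $q\in\QQ$. For large $m$, consider the map
\begin{equation}
 \mathrm{Sym}^mE\to H\big(e^{q\varpi\eps^j}\big),\qquad
 u_0^{m-l}u_j^l\longmapsto\frac{(m-l)!}{m!}\,(q\eps^j)^l .
\end{equation}
It sends $u_j^l(u_0+\varpi u_j)^{m-l}$ to a rational multiple of
$\eps^{jl}e^{q\varpi\eps^j}$, so it is a morphism. By (H1) and (H4), the canonical lift
of $e^{q\varpi\eps^j}$ is $e^{q\varpi^\mot\eps^j}$. Multiplication of series is also a
morphism, and so is right multiplication by the rational matrix $L$. The canonical lift
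of $DL$ is therefore $D^\mot L$.

\emph{Transport along a line.} Suppose that a matrix $Q(x)$ obeys
$\dd Q=\eps\,Q\sum_jA_j\dlog(x-x_j)$ with rational $A_j$, and that its monodromy
matrices have entries in $\QQ[[i\pi\eps]]$. Let $p$ be a path from $x$ to $y$, and let
$Q(y)=Q(x)Z_p(\eps A)$. If $x$ is tangential, $Q(x)$ is the regularized value. Consider
the graded map
\begin{equation}
 H(Q(x))\otimes\Pi\to H(Q(y)),\qquad
 \beta\otimes(j_1\cdots j_m)\longmapsto\beta\,\eps^mA_{j_m}\cdots A_{j_1}.
\end{equation}
For any other path $p'$ we have $Q(x)Z_{p'}(\eps A)=MQ(y)$, where $M$ is a monodromy
matrix. The map thus respects the $\QQ$-subspaces and is a morphism. By (H1) and (H3),
\begin{equation}\label{eq:transport}
 Q(y)^\mot=Q(x)^\mot\,Z_p^\mot(\eps A).
\end{equation}

Apply this to the rescaled matrices $P^{v-1}=P^vZ_v$ of Appendix~\ref{app:DE}, as
functions of $1/X_v$. To check the hypothesis, fix a loop in the $X_v$-plane and take
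$X_1\gg\dots\gg X_{v-1}$ much larger than the loop. Then $Z_1,\dots,Z_{v-1}$ are
single-valued along it. So $P^{v-1}$ has the same monodromy as $P^\downarrow$, which has
the required form by \eqref{eq:mono}. Using \eqref{eq:transport} for $v=n,\dots,1$ gives
\begin{equation}
 (P^\downarrow)^\mot=D^\mot L\,Z_n^\mot\cdots Z_1^\mot
\end{equation}
at energies satisfying \eqref{eq:region}. Any other point of $U$, on any branch, is
reached by a polygonal path. Equations \eqref{eq:mono} and \eqref{eq:transport} apply to
the line through each of its segments, and append one more generating series of MPLs
for each. This proves the theorem. Taking $\gamma=\gamma_{\rm phys}$ and $\h=\h_0$ gives
\eqref{eq:main}.

\end{document}
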